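\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcounter{lrule}
\newenvironment{lrule}{\refstepcounter{lrule}\par\smallskip\noindent
\textbf{L.\arabic{lrule}}\quad}{\par\smallskip}

\newcommand{\svd}{\textsc{Split Vertex Deletion}}
\newcommand{\tvd}{\textsc{Threshold Vertex Deletion}}
\newcommand{\cvd}{\textsc{Cluster Vertex Deletion}}
\newcommand{\vcp}{\textsc{Vertex Cover}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\cover}{\mathrm{Cover}}
\newcommand{\svdalg}{\mathrm{SVDalg}}

\begin{document}

\title{A 2-approximation algorithm for Split Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
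\maketitle

\begin{abstract}
The \svd\ problem asks, given a vertex-weighted graph, for a lightest set of
vertices whose removal leaves a graph that can be partitioned into a clique and
an independent set.
The best known approximation ratio for this problem is $2+\epsilon$.
We give a deterministic 2-approximation algorithm that runs in $O(n^2(n+m))$
time. This ratio matches the lower bound inherited from \vcp.
More generally, we show that an $\alpha$-approximation algorithm for \vcp\
yields a $\max(\alpha,1+\epsilon)$-approximation algorithm for \svd, for every
fixed $\epsilon>0$.
\end{abstract}

\section{Introduction}

A \emph{split graph} is a graph whose vertices can be partitioned into a clique
and an independent set.
A \emph{split deletion set} of a graph $G$ is a set of vertices $S$ for which
$G-S$ is a split graph.
An instance of \svd\ consists of a graph $G$ with non-negative vertex weights,
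and the task is to find a split deletion set of minimum weight.
Throughout, $n$ and $m$ are the numbers of vertices and edges of $G$.

Split graphs are exactly the graphs with no induced $2K_2$, $C_4$, or
$C_5$~\cite{foldes}, and this gives a simple 5-approximation algorithm.
Lokshtanov et al.~\cite{lokshtanov} gave a randomized
$(2+\epsilon)$-approximation algorithm.
Later, Drescher et al.~\cite{drescher} obtained the same ratio with a simpler,
deterministic algorithm.
In both algorithms the exponent of the running time depends on $\epsilon$.
Ratio 2 can be achieved in $n^{O(\log n)}$ time using the reduction to \vcp\
of Cygan and Pilipczuk~\cite{cygan}.
In the other direction, the problem is at least as hard to approximate as \vcp.
Hence no constant ratio below 2 is possible under the Unique Games
Conjecture~\cite{khot}, and by a recent preprint~\cite{openai} the assumption
$\mathrm{P}\neq\mathrm{NP}$ suffices.
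To our knowledge, it has remained open whether ratio 2 can be achieved in
polynomial time.

The same question has been answered for two related problems.
Aprile et al.~\cite{aprile} gave a 2-approximation algorithm for \cvd, and
Modak and Saurabh~\cite{modak} recently gave a deterministic 2-approximation
algorithm for \textsc{Feedback Vertex Set} in tournaments.

In this paper we answer the question for \svd.

\begin{theorem}\label{thm:main}
There is a deterministic 2-approximation algorithm for \svd\ that runs in
$O(n^2(n+m))$ time.
\end{theorem}

The algorithm is the first in a sequence of reductions to \vcp.

\begin{theorem}\label{thm:reduction}
Let $r\geq 1$ be an integer.
Given an $\alpha$-approximation algorithm for \vcp\ on graphs with at most $n$
vertices, \svd\ can be approximated within ratio
\[ \max\left(\alpha,\ 1+\frac{1}{2^r-1}\right) \]
using at most $(n^2+1)^r$ calls to this algorithm and $n^{O(r)}$ additional
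time. If the input has unit weights, so do the instances of \vcp.
\end{theorem}

Already for $r=2$, every ratio $\alpha\geq 4/3$ is transferred with no loss.
In particular, the known $2-o(1)$ ratios for \vcp\ also hold for \svd.
Theorem~\ref{thm:reduction} further leads to an approximation scheme on perfect
graphs.
In Section~\ref{sec:subclasses} we extend Theorem~\ref{thm:main} to subclasses
of split graphs, and obtain ratio 2 for \tvd.

Our algorithm is based on an idea from Tsur's parameterized algorithm for
\cvd~\cite{tsur}.
Following Boral et al.~\cite{boral}, that algorithm fixes a vertex $v$ and
expresses the consequences of keeping $v$ as a vertex cover problem in an
auxiliary graph.
Tsur takes $v$ to be a vertex of maximum degree and uses the following
fact~\cite[Lemma~6]{tsur}: if the degree of $v$ is at least that of $u$, then
$v$ has at least as many private neighbors with respect to $u$ as $u$ has with
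respect to $v$.

We apply this comparison to two vertices that an optimal solution keeps.
Consider unit weights, and let $K$ and $I$ be the clique and the independent
set that remain after an optimal deletion.
If every vertex of $K$ has larger degree in $G$ than every vertex of $I$, then
sorting by degree separates $K$ from $I$, and only a vertex cover problem is
left.
Otherwise, guess $v\in K$ and $u\in I$ with $\deg(u)\geq\deg(v)$.
A private neighbor of $u$ can be in neither $K$ nor $I$, so the optimal solution
deletes it.
The only vertices that may still be on either side are the private neighbors of
$v$, and there are no more of them than private neighbors of $u$.
We can therefore delete both sets at ratio 2, and again only a vertex cover
problem is left.
With general weights, comparing private neighborhoods gives a tournament instead
of an order. We handle this by making a second degree comparison inside the
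tournament.

\section{Preliminaries}

Let $G=(V,E)$ be a graph and let $w\colon V\to\mathbb{Q}_{\geq 0}$.
We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.
For $S\subseteq V$, let $w(S)=\sum_{v\in S}w(v)$, let $G[S]$ be the subgraph
induced by $S$, and let $G-S=G[V\setminus S]$.
Unless stated otherwise, a graph whose vertices belong to $V$ is weighted by $w$.
The minimum weight of a vertex cover of such a graph $H$ is denoted by $\vc(H)$.
In Theorem~\ref{thm:main}, an addition, subtraction, or comparison of weights
counts as one step.

For distinct vertices $u$ and $v$, the set of \emph{private neighbors} of $u$
with respect to $v$ is $P(u,v)=N(u)\setminus N[v]$.
This set contains neither $u$ nor $v$.

A \emph{split pair} of $G$ is a pair $(K,I)$ of disjoint, possibly empty, sets
of vertices such that $K$ is a clique and $I$ is an independent set.
Thus, $S$ is a split deletion set if and only if $S=V\setminus(K\cup I)$ for some
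split pair $(K,I)$.

A \emph{tournament} is a directed graph with exactly one arc between every two
distinct vertices. We write $u\to v$ if this arc is directed from $u$ to $v$.

\section{The graph $H_L$}\label{sec:H}

A \emph{layout} of $G$ is an ordered partition $L=(A,B,F,R)$ of $V$ into four
possibly empty sets. The layout \emph{fits} a split pair $(K,I)$ if
\[ K\subseteq A\cup R \qquad\text{and}\qquad I\subseteq B\cup R. \]
Informally, the vertices of $A$ can only be used in the clique, the vertices of
$B$ can only be used in the independent set, the vertices of $F$ must be
deleted, and nothing is known about the vertices of $R$.
For $c>0$, the layout is \emph{$c$-balanced} if $w(F)\geq c\cdot w(R)$.
A family of layouts is \emph{complete} if for every split pair of $G$, some
layout in the family fits it.

For a layout $L=(A,B,F,R)$, let $H_L$ be the following graph on $A\cup B$.
Two vertices of $A$ are adjacent in $H_L$ when they are not adjacent in $G$.
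Two vertices of $B$ are adjacent in $H_L$ when they are adjacent in $G$.
There are no edges between $A$ and $B$.
For $F=R=\emptyset$, this is the vertex cover instance used
in~\cite{cygan,drescher}.

\begin{lemma}\label{lem:H}
Let $L=(A,B,F,R)$ be a layout of $G$.
\begin{enumerate}
\item If $X$ is a vertex cover of $H_L$, then $F\cup R\cup X$ is a split
deletion set of $G$.
\item If $L$ fits $(K,I)$ and $S=V\setminus(K\cup I)$, then $F\subseteq S$ and
$S\cap(A\cup B)$ is a vertex cover of $H_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is a vertex cover of $H_L$, then $A\setminus X$ is a clique of $G$ and
$B\setminus X$ is an independent set of $G$. This proves the first part.
If $L$ fits $(K,I)$, then $F$ is disjoint from $K\cup I$.
Moreover, $A\setminus S\subseteq K$ and $B\setminus S\subseteq I$, so no edge of
$H_L$ has both endpoints outside $S$.
\end{proof}

To find a vertex cover of $H_L$ we use the algorithm of Bar-Yehuda and
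Even~\cite{baryehuda81}, which we denote by $\cover$.
It starts with residual weights $w'=w$ on $A\cup B$, and with $y_e=0$ for every
edge $e$ of $H_L$.
While some edge $e$ has two endpoints of positive residual weight, it sets $y_e$
to the smaller of these weights and subtracts $y_e$ from both.
It returns the set $X$ of vertices with residual weight 0, which is a vertex
cover.
The next lemma recalls the analysis, and shows that $H_L$ does not have to be
constructed explicitly.

\begin{lemma}\label{lem:cover}
Let $w'$ and $y$ be the final values in a run of $\cover$ on $H_L$, and let
$Y=\sum_e y_e$.
Every $Z\subseteq A\cup B$ satisfies $w(Z)\leq w'(Z)+2Y$, and every vertex cover
$Z$ of $H_L$ satisfies $w(Z)\geq w'(Z)+Y$.
In particular, $w(X)\leq 2\,\vc(H_L)$.
Given $G$ and $L$, the algorithm can be run in $O(n+m)$ time.
\end{lemma}
\begin{proof}
Both inequalities follow from the identity
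$w(Z)=w'(Z)+\sum_e y_e\,|e\cap Z|$.
Since $w'(X)=0$ and $w'\geq 0$, they give $w(X)\leq 2Y\leq 2\,\vc(H_L)$.

The edges inside $B$ are handled in one pass over the edges of $G$.
The vertices of $A$ are processed one at a time, and we keep a list of the
processed vertices that have positive residual weight.
To process $t$, mark its neighbors in $G$ and scan the list as long as
$w'(t)>0$.
A marked vertex is skipped, and this step is charged to an edge of $G$.
An unmarked vertex forms an edge of $H_L$ with $t$, and we perform the
subtraction on this edge. This step is charged to a vertex whose residual weight
becomes 0.
Each edge and each vertex is charged at most once.
The list is always a clique of $G$, so at the end all edges of $H_L$ inside $A$
are covered.
\end{proof}

\section{Algorithm for finding a complete family}\label{sec:family}

In this section we construct, for every $r\geq 1$, a family $\Lf_r(G)$ of
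layouts. We show in Section~\ref{sec:analysis} that it is complete and that its
layouts are $(2^r-1)$-balanced.

We begin with $\Lf_1(G)$.
Define a tournament on $V$ by setting $u\to v$ if $w(P(u,v))>w(P(v,u))$.
When the two weights are equal, the direction of the arc is chosen arbitrarily.
Thus,
\begin{equation}\label{eq:arc}
u\to v \quad\text{implies}\quad w(P(u,v))\geq w(P(v,u)).
\end{equation}
The \emph{score} of a vertex $u$ is its weighted out-degree,
$s(u)=w(\{t\colon u\to t\})$.
The family $\Lf_1(G)$ consists of all the layouts generated by the three rules
below.
In the first two rules, $v$ is a guess for a vertex of the clique and $u$ is a
guess for a vertex of the independent set.

\begin{lrule}\label{rule:graph}
For every pair of vertices $u,v$ with $u\to v$, generate the layout
\begin{align*}
A&=\{v\}\cup(N(u)\cap N(v)), & F&=P(u,v),\\
B&=\{u\}\cup\bigl(V\setminus(N[u]\cup N[v])\bigr), & R&=P(v,u).
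\end{align*}
\end{lrule}

\begin{lrule}\label{rule:tournament}
For every pair of vertices $u,v$ with $v\to u$ and $s(u)\geq s(v)$, generate the
layout
\begin{align*}
A&=\{v\}\cup\{t\colon t\to u\text{ and }t\to v\}, &
F&=\{t\colon u\to t\text{ and }t\to v\},\\
B&=\{u\}\cup\{t\colon u\to t\text{ and }v\to t\}, &
R&=\{t\colon v\to t\text{ and }t\to u\}.
\end{align*}
\end{lrule}

\begin{lrule}\label{rule:prefix}
Let $v_1,\ldots,v_n$ be the vertices in non-increasing order of score.
For every $i=0,\ldots,n$, generate the layout with $A=\{v_1,\ldots,v_i\}$,
$B=\{v_{i+1},\ldots,v_n\}$, and $F=R=\emptyset$.
\end{lrule}

Rules L.\ref{rule:graph} and~L.\ref{rule:tournament} place each vertex
$t\notin\{u,v\}$ according to which of its four possible relations to $u$ and
$v$ holds. Therefore, the generated sets do form a partition of $V$.
If $G$ has no vertices, $\Lf_1(G)$ consists of one layout with four empty sets.
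Rule~L.\ref{rule:prefix} is modeled on the result of Hammer and
Simeone~\cite{hammer} that a split graph can be partitioned into a clique and an
independent set by cutting its degree order.

The other families are obtained by applying the same rules to the part $R$.
For every $(A,B,F,R)\in\Lf_r(G)$ and every $(A',B',F',R')\in\Lf_1(G[R])$, the
family $\Lf_{r+1}(G)$ contains the layout
\begin{equation}\label{eq:refine}
(A\cup A',\ B\cup B',\ F\cup F',\ R').
\end{equation}
When constructing $\Lf_1(G[R])$, the private neighbors, the tournament, and the
scores are all computed in $G[R]$.

\section{The main algorithm}\label{sec:main}

The algorithm, denoted $\svdalg$, receives $G$, $w$, and an integer $r\geq 1$.
It uses an approximation algorithm for \vcp\ as a subroutine, and performs the
following steps.
\begin{enumerate}
\item Construct the family $\Lf_r(G)$.
\item For every $L=(A,B,F,R)$ in $\Lf_r(G)$, compute a vertex cover $X_L$ of
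$H_L$ with the subroutine, and let $S_L=F\cup R\cup X_L$.
\item Return a set $S_L$ of minimum weight.
\end{enumerate}
By Lemma~\ref{lem:H}, the output is always a split deletion set.

The algorithms of~\cite{cygan} and~\cite{drescher} also go over a family of
partitions and solve \vcp\ for each one.
In our terms, they use complete families in which $F$ and $R$ are always empty.
Such families are known as clique--stable set separators.
Every graph has one of size $n^{O(\log n)}$~\cite{yannakakis}, but G\"o\"os~\cite{goos}
showed that polynomial size is not possible in general.
Drescher et al.\ therefore first eliminate long induced paths and their
complements, after which a separator of polynomial size exists by a result of
Bousquet et al.~\cite{bousquet}. This elimination is the source of the
$\epsilon$ in their ratio.
Algorithm $\svdalg$ differs from this approach in two ways.
\begin{enumerate}
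\item No induced subgraphs are eliminated. The family is built on the whole
graph, and it depends on the weights.
\item A layout may leave a set $R$ of vertices unseparated. The cost of deleting
$R$ is charged to the set $F$.
\end{enumerate}

\section{Analysis}\label{sec:analysis}

\subsection{Analysis of the algorithm of Section~\ref{sec:family}}

We first bound the size of $\Lf_1(G)$ and show that its layouts are balanced.
For Rule~L.\ref{rule:tournament} we use a weighted form of an elementary
identity for out-degrees in tournaments, which is also used
in~\cite[Lemma~4.3]{modak}.

\begin{lemma}\label{lem:balanced}
The family $\Lf_1(G)$ has at most $n^2+1$ layouts and can be constructed in
$O(n^3)$ time. All its layouts are 1-balanced.
\end{lemma}
\begin{proof}
Each of Rules L.\ref{rule:graph} and~L.\ref{rule:tournament} generates at most
one layout per arc, and Rule~L.\ref{rule:prefix} generates $n+1$ layouts.
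The total is at most $2\binom{n}{2}+n+1=n^2+1$.
Using adjacency matrices, each arc, score, and layout is computed in $O(n)$
time.

A layout of Rule~L.\ref{rule:graph} is 1-balanced by~\eqref{eq:arc}, and a
layout of Rule~L.\ref{rule:prefix} has $R=\emptyset$.
Consider the layout that Rule~L.\ref{rule:tournament} generates for $u,v$.
The set of out-neighbors of $u$ is $F\cup(B\setminus\{u\})$.
Since $v\to u$, the set of out-neighbors of $v$ is $R\cup B$. Therefore,
\[ 0\leq s(u)-s(v)=w(F)-w(R)-w(u), \]
and so $w(F)\geq w(R)$.
\end{proof}

\begin{lemma}\label{lem:complete}
The family $\Lf_1(G)$ is complete.
\end{lemma}
\begin{proof}
Let $(K,I)$ be a split pair of $G$. There are three cases.

\paragraph{Case 1}
There are $v\in K$ and $u\in I$ with $u\to v$.
Consider the layout that Rule~L.\ref{rule:graph} generates for $u,v$.
We have $v\in A$ and $u\in B$.
A vertex $t\in K\setminus\{v\}$ is adjacent to $v$. Hence $t\in A$ if $t$ is
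adjacent to $u$, and $t\in R$ otherwise.
A vertex $t\in I\setminus\{u\}$ is not adjacent to $u$. Hence $t\in R$ if $t$ is
adjacent to $v$, and $t\in B$ otherwise.
Thus, the layout fits $(K,I)$.

\paragraph{Case 2}
Case~1 does not occur, and there are $v\in K$ and $u\in I$ with $s(u)\geq s(v)$.
In this case every arc between $K$ and $I$ is directed from $K$ to $I$.
In particular $v\to u$, so Rule~L.\ref{rule:tournament} generates a layout for
$u,v$. Again $v\in A$ and $u\in B$.
A vertex $t\in K\setminus\{v\}$ satisfies $t\to u$. Hence $t\in A$ if $t\to v$,
and $t\in R$ otherwise.
A vertex $t\in I\setminus\{u\}$ satisfies $v\to t$. Hence $t\in B$ if $u\to t$,
and $t\in R$ otherwise.
Thus, the layout fits $(K,I)$.

\paragraph{Case 3}
Cases~1 and~2 do not occur. Then $s(v)>s(u)$ for all $v\in K$ and $u\in I$.
In the order of Rule~L.\ref{rule:prefix}, let $i$ be the largest index of a
vertex of $K$, or let $i=0$ if $K$ is empty.
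No vertex of $I$ is among $v_1,\ldots,v_i$, so the layout generated for $i$ fits
$(K,I)$.
\end{proof}

\begin{lemma}\label{lem:refine}
For every $r\geq 1$, the family $\Lf_r(G)$ is complete, has at most $(n^2+1)^r$
layouts, and can be constructed in $n^{O(r)}$ time.
All its layouts are $(2^r-1)$-balanced.
\end{lemma}
\begin{proof}
The bounds on the size and the time follow from Lemma~\ref{lem:balanced}.
We prove the other two claims by induction on $r$.
The case $r=1$ is given by Lemmas~\ref{lem:balanced} and~\ref{lem:complete}.
Assume that the claims hold for $r$.

Let $(K,I)$ be a split pair of $G$, and choose $(A,B,F,R)\in\Lf_r(G)$ that fits
it.
The pair $(K\cap R,I\cap R)$ is a split pair of $G[R]$, so by
Lemma~\ref{lem:complete} some $(A',B',F',R')\in\Lf_1(G[R])$ fits this pair.
Then $K\subseteq A\cup A'\cup R'$ and $I\subseteq B\cup B'\cup R'$, which means
that the layout~\eqref{eq:refine} fits $(K,I)$.

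Now consider any layout of the form~\eqref{eq:refine}.
By Lemma~\ref{lem:balanced}, $w(F')\geq w(R')$.
Since $F'$ and $R'$ are disjoint subsets of $R$, we get $w(R)\geq 2w(R')$.
Therefore,
\[ w(F\cup F')\geq(2^r-1)\,w(R)+w(R')\geq(2^{r+1}-1)\,w(R'). \qedhere \]
\end{proof}

\subsection{Analysis of the main algorithm}

\begin{lemma}\label{lem:ratio}
If $w(X_L)\leq\alpha\cdot\vc(H_L)$ for every $L\in\Lf_r(G)$, then $\svdalg$ has
approximation ratio at most $\max(\alpha,1+1/(2^r-1))$.
\end{lemma}
\begin{proof}
Let $S$ be a split deletion set of minimum weight, and let $(K,I)$ be a split
pair with $S=V\setminus(K\cup I)$.
By Lemma~\ref{lem:refine}, there is a $(2^r-1)$-balanced layout
$L=(A,B,F,R)$ in $\Lf_r(G)$ that fits $(K,I)$.
Let $S_0=S\cap(A\cup B)$.
By Lemma~\ref{lem:H}, $\vc(H_L)\leq w(S_0)$, and $F$ and $S_0$ are disjoint
subsets of $S$. Hence,
\begin{align*}
w(S_L)&=w(F)+w(R)+w(X_L)\\
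&\leq\left(1+\frac{1}{2^r-1}\right)w(F)+\alpha\,w(S_0)
\leq\max\left(\alpha,\ 1+\frac{1}{2^r-1}\right)w(S).
\end{align*}
The set that the algorithm returns has weight at most $w(S_L)$.
\end{proof}

Theorem~\ref{thm:reduction} follows from Lemmas~\ref{lem:refine}
and~\ref{lem:ratio}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\svdalg$ with $r=1$ and with $\cover$ as the subroutine.
By Lemmas~\ref{lem:cover} and~\ref{lem:ratio}, the approximation ratio is at
most 2.
Constructing $\Lf_1(G)$ takes $O(n^3)$ time, and each of its at most $n^2+1$
layouts is processed in $O(n+m)$ time.
\end{proof}

Other subroutines give the following results.

\begin{corollary}\label{cor:below}
\svd\ can be approximated in polynomial time
\begin{enumerate}
\item within ratio $2-\Omega(\log\log n/\log n)$, deterministically;
\item within ratio $2-\Omega(1/\sqrt{\log n})$ for unit weights, by a randomized
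algorithm;
\item within ratio $1+\epsilon$ on perfect graphs, for every fixed
$0<\epsilon\leq 1/2$. The running time is $n^{O(\log(1/\epsilon))}$ times a
polynomial in the input length.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two ratios are achieved for \vcp\ by Bar-Yehuda and
Even~\cite{baryehuda85} and by Karakostas~\cite{karakostas}, respectively.
Apply Theorem~\ref{thm:reduction} with $r=2$.

For the third part, note that $H_L$ is the disjoint union of $G[B]$ and the
complement of $G[A]$.
The complement of a perfect graph is perfect~\cite{lovasz}, so $H_L$ is perfect
whenever $G$ is.
A minimum weight vertex cover of a perfect graph can be found in polynomial
time~\cite{gls}.
Now apply Lemma~\ref{lem:ratio} with $\alpha=1$ and
$r=\lceil\log_2(1+1/\epsilon)\rceil$.
\end{proof}

For completeness, we recall the standard reduction in the opposite direction
(see also~\cite{lokshtanov}).
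A \emph{threshold graph} is a split graph with no induced path on four vertices,
and \tvd\ is the corresponding deletion problem.

\begin{observation}\label{obs:hard}
For every constant $\alpha$, an $\alpha$-approximation algorithm for \svd\ or
for \tvd\ with unit weights gives an $\alpha$-approximation algorithm for \vcp\
with unit weights.
\end{observation}
\begin{proof}
Given a graph $H$ with $h$ vertices, let $G$ be the disjoint union of $H$ and a
clique $Q$ of size $h+2$.
Deleting a vertex cover of $H$ from $G$ leaves a clique and isolated vertices,
which is a threshold graph.
Conversely, let $S$ be a split deletion set of $G$.
If $|S|\leq h$, then $Q\setminus S$ contains an edge. Since $G-S$ has no induced
$2K_2$, the set $S\cap V(H)$ is a vertex cover of $H$.
If $|S|>h$, then $V(H)$ is a vertex cover of size less than $|S|$.
\end{proof}

By~\cite{khot,openai}, the constant 2 in Theorem~\ref{thm:main} is therefore
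best possible under the assumptions stated in the introduction.

\section{Subclasses of split graphs}\label{sec:subclasses}

Let $\Cl$ be a class of split graphs that is closed under taking induced
subgraphs. The \emph{$\Cl$-deletion} problem asks for a set $S$ of minimum weight
such that $G-S\in\Cl$.
We show that for ratios of at least 2, it is enough to solve this problem on
inputs that are already split graphs.

\begin{theorem}\label{thm:subclass}
Let $\alpha\geq 2$. If $\Cl$-deletion has a polynomial-time
$\alpha$-approximation algorithm on vertex-weighted split graphs, then it has
one on all vertex-weighted graphs.
\end{theorem}
\begin{proof}
For every $L=(A,B,F,R)$ in $\Lf_1(G)$, run $\cover$ on $H_L$, and let $X$, $w'$,
and $Y$ be as in Lemma~\ref{lem:cover}.
By Lemma~\ref{lem:H}, $G'=G-(F\cup R\cup X)$ is a split graph.
Run the given algorithm on $G'$ with the weights $w'$, and let $Z$ be its output.
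Then $F\cup R\cup X\cup Z$ is a solution for $G$.
We return the lightest of these solutions.

Let $S$ be an optimal solution. Since $G-S$ is a split graph,
$S=V\setminus(K\cup I)$ for a split pair $(K,I)$.
Consider a layout $L\in\Lf_1(G)$ that fits this pair, and let
$S_0=S\cap(A\cup B)$.
The graph $G'-(S_0\setminus X)$ is an induced subgraph of $G-S$, so it belongs to
$\Cl$. It follows that $w'(Z)\leq\alpha\,w'(S_0)$.
By Lemma~\ref{lem:H}, $S_0$ is a vertex cover of $H_L$.
Using $w'(X)=0$ and both inequalities of Lemma~\ref{lem:cover},
\[ w(X\cup Z)\leq w'(Z)+2Y\leq\alpha\,(w'(S_0)+Y)\leq\alpha\,w(S_0). \]
Since $L$ is 1-balanced, $w(F\cup R)\leq 2w(F)$.
The sets $F$ and $S_0$ are disjoint subsets of $S$, so the solution for $L$ has
weight at most $\alpha\,w(S)$.
\end{proof}

\begin{corollary}
\tvd\ has a deterministic polynomial-time 2-approximation algorithm.
\end{corollary}
\begin{proof}
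By Theorem~\ref{thm:subclass}, we may assume that $V$ is partitioned into a
clique $K$ and an independent set $I$. Such a partition can be found in
polynomial time~\cite{hammer}.
This case is equivalent to \textsc{Feedback Vertex Set} in bipartite tournaments,
for which ratio 2 is due to van Zuylen~\cite{zuylen}.
We include a short proof that uses the threshold rounding known for partite
hypergraphs (see~\cite{aharoni}).

Compute $x\in\mathbb{Q}_{\geq0}^V$ that minimizes $\sum_t w(t)x_t$ subject to
$\sum_{t\in W}x_t\geq 1$ for every set $W$ that induces a path on four vertices.
The value of this linear program is at most the optimum.
Choose $\theta$ uniformly from $(0,1/2)$. Delete every $t\in K$ with
$x_t\geq\theta$ and every $t\in I$ with $x_t\geq 1/2-\theta$.
An induced path on four vertices has two vertices in $K$ and two in $I$.
If none of them were deleted, their values would sum to less than
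$2\theta+2(1/2-\theta)=1$, which is impossible.
Hence the remaining graph is a threshold graph.
A vertex $t$ is deleted with probability at most $2x_t$, so the expected weight
of the deleted set is at most twice the optimum.
At most $n+1$ different sets occur with positive probability. We enumerate them
and return the lightest.
\end{proof}

By Observation~\ref{obs:hard}, the constant 2 is best possible here as well,
under the same assumptions.

\end{document}
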